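\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\mathscr L_a}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An elementary proof of Wiener's criterion\\ for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\noindent{\bf Abstract:} We give an elementary proof of the theorem of Hu and Tang which characterizes the regular boundary points for the operator $D_t(|x|^a\,\cdot)-\mathrm{div}(|x|^a\nabla\,\cdot)$, $-1<a<1$. The case $a=0$ is the Evans--Gariepy criterion for the heat equation. The main step is a pointwise inequality for the fundamental solution. No Harnack inequality, mean value formula or Green function is used.

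\section{Introduction and main results}

Wiener \cite{Wi} characterized the regular boundary points for the Laplace equation by the divergence of a series of capacities. For the heat equation, Lanconelli \cite{L} proved that the analogous condition is necessary, and Evans and Gariepy \cite{EG} proved that it is sufficient. Uchiyama \cite{U} later gave a probabilistic proof. Variable coefficients were treated in \cite{GL,FGL}, and Kolmogorov operators recently in \cite{G}. Hu and Tang \cite{HT} extended the criterion to
\begin{equation}\label{op}
\La u:=D_t(|x|^au)-\mathrm{div}_X(|x|^a\nabla_Xu),\qquad a\in(-1,1),
\end{equation}
where $X=(x',x)\in\R^{n-1}\times\R$ and $n\ge2$. The purpose of this paper is to give a simpler proof of their theorem. We first recall its setting.

Write $\xi=(X,t)$, $\zeta=(Y,\tau)$ and $dm=|x|^adX$. A function $u$ is \emph{parabolic} in an open set $U\subset\R^{n+1}$ if it is continuous, $\nabla_Xu\in L^2_{\rm loc}(U,dm\,dt)$, and
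$$\iint(-u\varphi_t+\nabla_Xu\cdot\nabla_X\varphi)\,dm\,dt=0\qquad\text{for all }\varphi\in C^1_c(U).$$
A bounded open set $U$ is \emph{regular} if each $f\in C(\partial U)$ has an extension $H^U_f\in C(\overline U)$ which is parabolic in $U$. A lower semicontinuous function $w:\Omega\to(-\infty,\infty]$, finite on a dense set, is \emph{superparabolic} if $H_f^U\le w$ in $U$ whenever $U$ is regular, $\overline U\subset\Omega$, $f\in C(\partial U)$ and $f\le w$ on $\partial U$. For a bounded open set $\Omega$ and $f\in C(\partial\Omega)$, the Perron solution is
$$u_f=\inf\{w:\ w\text{ is superparabolic in }\Omega,\ \liminf w\ge f\text{ on }\partial\Omega\}.$$
The point $\xi_0\in\partial\Omega$ is \emph{$\La$-regular} if $u_f(\xi)\to f(\xi_0)$ as $\Omega\ni\xi\to\xi_0$, for all $f\in C(\partial\Omega)$.

Let $\Gamma(\xi;\zeta)$ be the fundamental solution of $\La$, given in Section 2. All measures are nonnegative Radon measures, and $P_\mu(\xi)=\int\Gamma(\xi;\zeta)\,d\mu(\zeta)$. For a Borel set $F$, let $\M(F)$ be the set of measures $\mu$ with compact support in $F$ and $P_\mu\le1$ in $\R^{n+1}$, and put
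$$\capa(F)=\sup\{\mu(\R^{n+1}):\ \mu\in\M(F)\}.$$
Fix $\xi_0=(X_0,t_0)=(x_0',x_0,t_0)$ and $\lambda\in(0,1)$, and set
$$g(\zeta)=\Gamma(\xi_0;\zeta),\qquad
\theta_k=(4\pi\lambda^k)^{-\frac{n+a}2}\Big(1+\frac{x_0^2}{\lambda^k}\Big)^{-\frac a2},\qquad
A(\xi_0,\lambda^k)=\{\theta_k\le g\le\theta_{k+1}\}.$$

\begin{theorem}[\cite{HT}]\label{main}
Let $\Omega\subset\R^{n+1}$ be bounded and open, $\xi_0\in\partial\Omega$ and $\lambda\in(0,1)$. Then $\xi_0$ is $\La$-regular if and only if
\begin{equation}\label{W}
\sum_{k=1}^\infty\lambda^{-k(n+a)/2}\Big(1+\frac{x_0^2}{\lambda^k}\Big)^{-\frac a2}\capa\big(\Omega^c\cap A(\xi_0,\lambda^k)\big)=+\infty .
\end{equation}
In particular, \eqref{W} holds either for all $\lambda\in(0,1)$ or for none.
\end{theorem}

The difficult half is the sufficiency of \eqref{W}. In \cite{EG,GL,HT,G} it is obtained from mean value formulas and a strong Harnack inequality on the sets $\{g>\theta\}$. The shortest proof known to us is that of Kim \cite{K}, for $a=0$. It avoids mean value formulas, but keeps the strong Harnack inequality, proved with a barrier and a Harnack chain. This is followed by a packing estimate and an iteration over nested cylinders, which uses the Dirichlet heat kernel. Jung, Kim and Lee \cite{JKL} prove a version of the strong Harnack inequality for uniformly parabolic operators with Gaussian bounds. Both papers also obtain a modulus of continuity, which we do not consider.

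We use instead the following inequality (Proposition \ref{key}). For each $\xi$ near $\xi_0$ and earlier than $\xi_0$, there are two points $\xi_1,\xi_2$ such that, for $\zeta$ near $\xi_0$,
\begin{equation}\label{K}
\Gamma(\xi;\zeta)\le\Lambda\,\Gamma(\xi_0;\zeta)+\tfrac18\Gamma(\xi_1;\zeta)+\tfrac18\Gamma(\xi_2;\zeta)
\qquad\text{whenever }\Lambda g(\zeta)<g(\xi).
\end{equation}
Here $\Lambda=\Lambda(n,a)$, and the proof is a comparison of Gaussian exponents. Integrating \eqref{K} against an equilibrium measure $\mu$ of a set $K$, with $P_\mu(\xi_0)$ small, gives
$$\capa(K\cap\{g\ge\theta\})\le2\mu(\{\Lambda g\ge\theta\}).$$
One integration in $\theta$ then bounds the whole Wiener series.

Several parts of the argument have precedents. The idea of splitting a measure along a level set of $g$ and estimating capacity by duality comes from \cite{EG}. We use it in nearly the form given in \cite[\S2.2]{K} and \cite[\S1.3]{G}, and we sum over the levels as in \cite{K}; see also \cite[\S4.1]{JKL}. Regions with linear boundary like the one in \eqref{line} occur in \cite[\S3.1]{JKL}, where they are handled by dyadic sums of barriers. The proof of necessity is Lanconelli's \cite{L}. The new ingredient is \eqref{K}.

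Section 2 records the properties of $\Gamma$. Sections 3 and 4 contain the potential theory we need. It is classical for $a=0$, and we prove it directly so as to use no result of \cite{HT}. A reader who grants it may go straight to Section 5, where \eqref{K} is proved, and Section 6, where Theorem \ref{main} is deduced. We take for granted only classical formulas for Bessel functions and the energy inequality \eqref{energy}.

The letters $c,C$ stand for positive constants depending only on $n$ and $a$, and $u\asymp v$ means $cv\le u\le Cv$. We write $B_r$ for the closed Euclidean ball in $\R^{n+1}$ with center $\xi_0$ and radius $r$, and $B_r^-=B_r\cap\{t<t_0\}$.

\section{Fundamental solution of $\La$}

Let $u$ be parabolic in $U$, let $v=u$ or $v=(u-k)_+$, and let $\eta\in C^1(\R^n)$. Suppose that, for $t_1\le t\le t_2$, $\eta v$ vanishes outside a compact subset of $U$. Testing the equation with $\eta^2v$, after Steklov averaging, gives the usual energy inequality
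\begin{equation}\label{energy}
\int\eta^2v^2\,dm\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\eta^2|\nabla_Xv|^2\,dm\,dt\le4\int_{t_1}^{t_2}\!\!\int v^2|\nabla\eta|^2\,dm\,dt .
\end{equation}
The choices $v=u$, and $v=(u-k)_+$ with $k>0$ and $\eta=1$, give respectively:
\begin{enumerate}
\item[(E1)] A locally uniform limit of parabolic functions is parabolic.
\item[(E2)] Let $U$ be bounded and $T\le\infty$. If $u$ is parabolic in $U$ and $\limsup u\le0$ at every point of $\partial U\cap\{t<T\}$, then $u\le0$ in $U\cap\{t\le T\}$.
\end{enumerate}

Let $\nu=(a-1)/2\in(-1,0)$, and let $I_\nu,K_\nu$ be the modified Bessel functions. For $s>0$ put
$$q_s(x,y)=\frac{|xy|^{-\nu}}{4s}\,e^{-\frac{x^2+y^2}{4s}}\Big[I_\nu\Big(\frac{|xy|}{2s}\Big)+\sgn(xy)\,I_{-\nu}\Big(\frac{|xy|}{2s}\Big)\Big],$$
extended by continuity to $xy=0$, and
$$p_s(X,Y)=(4\pi s)^{-\frac{n-1}2}e^{-\frac{|x'-y'|^2}{4s}}q_s(x,y).$$
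The fundamental solution is $\Gamma(X,t;Y,\tau)=p_{t-\tau}(X,Y)$ for $t>\tau$, and $\Gamma=0$ for $t\le\tau$. This is the kernel used in \cite{HT}.

\begin{lemma}\label{kernel}
For $s,h>0$ we have
\begin{gather}
p_s(X,Y)\asymp s^{-\frac n2}(s+|xy|)^{-\frac a2}e^{-\frac{|X-Y|^2}{4s}},\label{gauss}\\
\int p_s(X,Y)\,dm(Y)=1,\qquad\int p_s(X,Y)\,p_h(Y,Z)\,dm(Y)=p_{s+h}(X,Z).\label{CK}
\end{gather}
Moreover, $\Gamma$ is lower semicontinuous, it is continuous off the diagonal, and $\Gamma(\cdot\,;\zeta)$ is parabolic in $\R^{n+1}\setminus\{\zeta\}$.
\end{lemma}

\begin{proof}
We have $q_s(x,y)=s^{-(1+a)/2}e^{-(x-y)^2/4s}\,\Phi(xy/2s)$, where
$$\Phi(\pm z)=2^{-\nu-2}z^{-\nu}e^{\mp z}\big(I_\nu(z)\pm I_{-\nu}(z)\big),\qquad z>0.$$
By the power series of $I_{\pm\nu}$, $\Phi$ is continuous on $\R$ and positive on $[0,\infty)$. Also $I_\nu-I_{-\nu}=\frac2\pi\sin(|\nu|\pi)K_\nu>0$, and as $z\to\infty$,
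$$I_{\pm\nu}(z)\sim(2\pi z)^{-1/2}e^z,\qquad K_\nu(z)\sim(\pi/2z)^{1/2}e^{-z};$$
see \cite[\S\S3.7, 6.22, 7.23]{Wa}. Hence $\Phi(z)\asymp(1+|z|)^{-a/2}$ on $\R$. This gives \eqref{gauss} and the continuity assertions.

Weber's integral (\cite[\S13.31]{Wa}, \cite[\S10.43]{N}) states that
$$\int_0^\infty ye^{-by^2}I_\kappa(\alpha y)I_\kappa(\beta y)\,dy=\frac1{2b}\,e^{\frac{\alpha^2+\beta^2}{4b}}I_\kappa\Big(\frac{\alpha\beta}{2b}\Big),\qquad\kappa>-1,\quad\alpha,\beta,b>0.$$
In $\int_\R q_s(x,y)q_h(y,z)|y|^ady$ the two mixed terms are odd in $y$. Since $a-2\nu=1$, the other two are Weber integrals with $\kappa=\pm\nu$, $\alpha=|x|/2s$, $\beta=|z|/2h$ and $b=(s+h)/4sh$, and they add up to $q_{s+h}(x,z)$. Next take $\kappa=\nu$, $\alpha=|x|/2s$, $b=1/4s$, divide by $\beta^\nu$ and let $\beta\to0$. This gives $\int_\R q_s(x,y)|y|^ady=1$. The cases $x=0$ and $z=0$ follow by continuity, and \eqref{CK} is proved.

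Bessel's equation gives $D_sq=q_{xx}+\frac axq_x$ for $x\ne0$. For fixed $y$, the power series gives $q_s(x,y)=\psi_1(x^2,s)+x|x|^{-a}\psi_2(x^2,s)$ with smooth $\psi_1,\psi_2$. So $q$ and $|x|^aq_x$ are continuous across $x=0$, and $|x|^aq_x^2$ is locally integrable. Integration by parts shows that $\Gamma(\cdot\,;\zeta)$ is parabolic in $\{t>\tau\}$. Near a point $(X,\tau)\ne\zeta$, it tends to $0$ uniformly as $t\downarrow\tau$. Its gradient is then square integrable up to $t=\tau$ by \eqref{energy}, and the weak formulation has no boundary term on $\{t=\tau\}$. Thus it is parabolic there too.
\end{proof}

Since $1\le(s+h+|xy|)/(s+|xy|)\le1+h/s$, \eqref{gauss} implies
\begin{equation}\label{shift}
p_s(X,Y)\le C_0\Big(1+\frac hs\Big)^n\exp\Big(-\frac{h|X-Y|^2}{4s(s+h)}\Big)\,p_{s+h}(X,Y),\qquad s,h>0,
\end{equation}
with $C_0=C_0(n,a)$. Define
$$S_su(X,t)=\int p_s(X,Y)\,u(Y,t-s)\,dm(Y).$$
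By \eqref{CK},
$$S_s1=1,\qquad S_sS_h=S_{s+h},\qquad S_sP_\mu\le P_\mu .$$
Taking $h=s$ in \eqref{shift} we get $\int_{|Y-X|>\varepsilon}p_s(X,Y)\,dm(Y)\le Ce^{-\varepsilon^2/8s}$. Hence, for bounded Borel $u$, $S_su\to u$ as $s\to0$ at every point of continuity of $u$. The convergence is uniform if $u\in C_c(\R^{n+1})$. Finally, for $\varphi\in C_c(\R^{n+1})$ and $\varepsilon\ge0$, the function
\begin{equation}\label{R}
R_\varepsilon\varphi=\int_\varepsilon^\infty S_s\varphi\,ds
\end{equation}
is bounded, and it is continuous by dominated convergence.

\section{$\La$-capacity and potentials}

Potentials are lower semicontinuous by Fatou's lemma. If $\mu$ has compact support, then $P_\mu$ is parabolic off $\supp\mu$ by (E1), being a locally uniform limit of Riemann sums there.

By restriction to compact subsets, $\capa(F)=\sup\{\mu(F):P_\mu\le1\}$. Therefore capacity is subadditive, and continuous along increasing sequences of sets. If $\xi$ is later than every point of a compact set $K$, then $\capa(K)\le1/\min_K\Gamma(\xi;\cdot)<\infty$. Taking $\xi=(X_0,t_0+h)$ gives $\limsup_{r\to0}\capa(B_r)\le Ch^{n/2}(h+x_0^2)^{a/2}$ for every $h>0$, so
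\begin{equation}\label{small}
\lim_{r\to0}\capa(B_r)=0 .
\end{equation}
In particular, \eqref{W} is unchanged if the sets $A(\xi_0,\lambda^k)$ are closed up by adding $\xi_0$.

Let $\mathcal S$ be the class of bounded continuous $f\ge0$ on $\R^{n+1}$ with $S_sf\le f$ for all $s>0$. The next lemma is Poincar\'e's balayage, carried out one time slice after another.

\begin{lemma}\label{sweep}
Let $G$ be bounded and open, and $f\in\mathcal S$. There is a measure $\mu$ supported in $\overline G$ such that $P_\mu\le f$ in $\R^{n+1}$ and $P_\mu=f$ in $G$.
\end{lemma}

\begin{proof}
For $h>0$ define $\mu_h$ and $u_h=P_{\mu_h}$ by
$$\mu_h=\sum_{i\in\mathbb Z}\one_G\,(f-u_h)\;m\otimes\delta_{ih}.$$
This is a finite recursion, because only finitely many slices $\{t=ih\}$ meet $G$, and $u_h(\cdot,ih)$ involves only the earlier slices. For $\xi=(X,ih+s)$ with $0<s\le h$, \eqref{CK} gives
$$u_h(\xi)=S_s(\one_Gf+\one_{G^c}u_h)(\xi).$$
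By induction on $i$, we get $0\le u_h\le f$ and $\mu_h\ge0$. Also $u_h(\xi)\ge S_s(\one_Gf)(\xi)$, so $u_h\to f$ pointwise in $G$ as $h\to0$.

The mass of $\mu_h$ is at most $\|f\|_\infty\capa(\overline G)$. Hence $\mu_h\to\mu$ weakly along a sequence $h\to0$, and $P_\mu\le f$ because $\Gamma$ is lower semicontinuous. For $\varphi\in C_c(G)$, the function $\zeta\mapsto\iint\varphi\,\Gamma(\cdot\,;\zeta)\,dm\,dt$ is continuous, since up to time reversal it has the form \eqref{R}. Therefore
$$\iint\varphi P_\mu\,dm\,dt=\lim\iint\varphi u_h\,dm\,dt=\iint\varphi f\,dm\,dt,$$
and $P_\mu=f$ a.e.\ in $G$. For any $\xi\in G$ and almost every $s$ we thus have $P_\mu(\xi)\ge S_sP_\mu(\xi)\ge S_s(\one_Gf)(\xi)$. Let $s\to0$.
\end{proof}

We measure the size of a set $F$, as seen from $\xi_0$, by
$$\gamma(F)=\sup\{P_\mu(\xi_0):\ \mu\in\M(F)\}.$$

\begin{corollary}\label{equil}
Let $K\subset\{t<t_0\}$ be compact, and $\gamma(K)<\delta$. In any neighborhood $V$ of $K$ there is $\mu\in\M(V)$ with $P_\mu=1$ on $K$ and $P_\mu(\xi_0)<\delta$.
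\end{corollary}

\begin{proof}
Let $\mu_j$ be given by Lemma \ref{sweep} for $f=1$ and the $1/j$-neighborhood of $K$. A subsequence converges weakly to some $\mu_\infty\in\M(K)$. As $g$ is continuous near $K$, along this subsequence $P_{\mu_j}(\xi_0)\to P_{\mu_\infty}(\xi_0)<\delta$.
\end{proof}

\begin{corollary}\label{weak}
For every measure $\sigma$ we have $\capa(\{P_\sigma>1\})\le\sigma(\R^{n+1})$.
\end{corollary}

\begin{proof}
Let $\mu\in\M(\{P_\sigma>1\})$, and choose a bounded open set $G\supset\supp\mu$ with $\overline G\subset\{P_\sigma>1\}$. Since $p_s$ is symmetric, Lemma \ref{sweep} also holds with time reversed. So there is a measure $\mu^*$ on $\overline G$ such that $v=\int\Gamma(\xi;\cdot)\,d\mu^*(\xi)$ satisfies $v\le1$ everywhere and $v=1$ in $G$. By Tonelli's theorem,
$$\mu(\R^{n+1})=\int v\,d\mu=\int P_\mu\,d\mu^*\le\int P_\sigma\,d\mu^*=\int v\,d\sigma\le\sigma(\R^{n+1}).\qedhere$$
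\end{proof}

\section{Perron method and regular points}

Let $U$ be regular and $\xi\in U$. By (E2), $H_f^U(\xi)=\int f\,d\omega^U_\xi$ for a probability measure $\omega_\xi^U$ on $\partial U$. The comparison property in the definition of a superparabolic function then reads
\begin{equation}\label{super}
\int w\,d\omega_\xi^U\le w(\xi).
\end{equation}

\begin{lemma}\label{pot}
Every bounded potential is superparabolic in $\R^{n+1}$.
\end{lemma}

\begin{proof}
By Tonelli's theorem it suffices to prove \eqref{super} for $w=\Gamma(\cdot\,;\zeta)$. Let $f\in C(\partial U)$ and $f\le w$. If $\zeta\in U$, then (E2) with $T=\tau$ gives $H^U_f(\zeta)\le0=w(\zeta)$. So in every case the upper semicontinuous function $H_f^U-w$ is nonpositive on the boundary of $U\setminus\{\zeta\}$. By (E2) it is nonpositive in $U$.
\end{proof}

\begin{lemma}\label{cone}
Every cone $U=\{(X,t):|X-X_1|<t_1-t<\ell\}$ is regular.
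\end{lemma}

\begin{proof}
Let $G$ be the complement of $\overline U$ in a large open ball, and let $\xi=(X,t)\in\partial U$. For small $s$, the slice of $G$ at time $t-s$ contains an open ball of radius $\sqrt s$ centered at distance $2\sqrt s$ from $X$. On the part of this ball where $|y|\ge\sqrt s/2$ we have $s+|xy|\asymp y^2$, so $p_s(X,Y)|y|^a\ge cs^{-n/2}$. Hence $S_s\one_G(\xi)\ge c$.

Given $f\in\mathcal S$, take $\mu$ from Lemma \ref{sweep}. The function $d=f-P_\mu$ is bounded, nonnegative and upper semicontinuous, and it vanishes in $G$. Thus, as $s\to0$,
$$d(\xi)\le f(\xi)-S_sP_\mu(\xi)=S_sd(\xi)+o(1)\le(1-c)\,d(\xi)+o(1).$$
So $d(\xi)=0$, and consequently $d$ is continuous at $\xi$. Therefore $P_\mu$ solves the Dirichlet problem in $U$ with data $f$.

By (E1) and (E2), the data for which the problem is solvable form a closed subspace of $C(\partial U)$. If $0\le\varphi\in C_c(\R^{n+1})$, then $R_0\varphi,R_\varepsilon\varphi\in\mathcal S$, and $(R_0\varphi-R_\varepsilon\varphi)/\varepsilon\to\varphi$ uniformly as $\varepsilon\to0$. So this subspace is all of $C(\partial U)$.
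\end{proof}

The minimum principle follows by an extreme point argument in the manner of Bauer \cite{B}.

\begin{lemma}\label{min}
If $w$ is superparabolic in a bounded open set $\Omega$ and $\liminf w\ge0$ on $\partial\Omega$, then $w\ge0$.
\end{lemma}

\begin{proof}
Otherwise $w$ attains a negative minimum, and the set $Z_0\subset\Omega$ where it does so is compact. Let $v_1,\dots,v_{n+1}$ be the coordinates of $x'$ together with $x|x|^{-a}$ and $|X|^2+2(n+a)t$. These functions are parabolic and separate points. Let $Z_i$ be the subset of $Z_{i-1}$ on which $v_i$ is largest. Then $Z_{n+1}$ is a single point $\xi$. Choose a cone $U\ni\xi$ with $\overline U\subset\Omega$. By \eqref{super}, $\omega_\xi^U$ is carried by $Z_0$. Since $\int v_i\,d\omega_\xi^U=v_i(\xi)$, it is carried in turn by $Z_1,\dots,Z_{n+1}$. This is impossible, because $\xi\notin\partial U$.
\end{proof}

We can now prove a variant of the classical characterization of regularity by balayage; compare \cite[Lemma 1.3]{L} and \cite[\S2.3]{JKL}.

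\begin{proposition}\label{crit}
The point $\xi_0\in\partial\Omega$ is $\La$-regular if and only if
$$\gamma_0:=\lim_{r\to0}\gamma(\Omega^c\cap B_r)>0 .$$
\end{proposition}

\begin{proof}
Suppose that $0<\delta<\gamma_0$. Let $f\in C(\partial\Omega)$, extended continuously to $\overline\Omega$; we may assume $f(\xi_0)=0$. Let $\mathcal V_f$ be the class of functions $v\ge f$ on $\Omega\cup\{\xi_0\}$ which are parabolic in $\Omega$ and continuous at $\xi_0$. It contains the large constants. The definition of $u_f$ and Lemma \ref{min} give $-v'\le u_f\le v$ for $v\in\mathcal V_f$ and $v'\in\mathcal V_{-f}$. So, $f$ being arbitrary, it suffices to show that $\inf_{\mathcal V_f}v(\xi_0)=0$.

Let $v\in\mathcal V_f$ and $b=v(\xi_0)>0$. Choose $R$ so that $v-f\ge(1-\delta/2)b$ in $\Omega\cap B_R$. Since $\Gamma$ is bounded on $(\Omega\setminus B_R)\times B_{R/2}$, \eqref{small} gives an $r>0$ such that $P_\mu\le\delta/2$ in $\Omega\setminus B_R$ for all $\mu\in\M(B_r)$. Choose $\mu\in\M(\Omega^c\cap B_r)$ with $P_\mu(\xi_0)>\delta$. Restricting $\mu$ to $\{t\le\tau\}$, with $\tau<t_0$ close to $t_0$, we may assume $\xi_0\notin\supp\mu$. Then $v+b(\delta/2-P_\mu)$ belongs to $\mathcal V_f$, and its value at $\xi_0$ is at most $(1-\delta/2)b$. Hence the infimum is $0$.

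Conversely, suppose that $\gamma(\Omega^c\cap B_r)<1/4$ for some $r$. Take a continuous $f$ with $0\le f\le1$, $f(\xi_0)=1$ and $f=0$ outside $B_r$. Given $\varepsilon\in(0,r)$, choose $s>0$ with $S_s\one_{B_\varepsilon}(\xi_0)\ge1/2$, and put $\tau=t_0-s$. Let $\mu$ be given by Corollary \ref{equil} for $K=\Omega^c\cap B_r\cap\{t\le\tau\}$ and $\delta=1/4$. Since $S_sP_\mu(\xi_0)<1/4$, there is a point $\zeta=(Y,\tau)\in B_\varepsilon$ with $P_\mu(\zeta)<1/2$. It is not in $K$, so it lies in $\Omega$. The function $w=P_\mu+\one_{\{t>\tau\}}$ is the potential of $\mu+m\otimes\delta_\tau$, and $w\ge f$ on $\partial\Omega$. By Lemma \ref{pot}, $u_f(\zeta)\le w(\zeta)<1/2$. As $\varepsilon$ is arbitrary, $\xi_0$ is not $\La$-regular.
\end{proof}

\section{A pointwise inequality for the fundamental solution}

If $x_0=0$, put $N=n+a$ and $c_0=r_0=1$. If $x_0\ne0$, put $N=n$, $c_0=|x_0|^{-a}$ and $r_0=\min\{|x_0|/2,x_0^2\}$. In both cases \eqref{gauss} gives
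\begin{equation}\label{g}
g(Y,t_0-s)\asymp c_0\,s^{-\frac N2}e^{-\frac{|Y-X_0|^2}{4s}}\qquad\text{for }(Y,t_0-s)\in B^-_{r_0}.
\end{equation}

\begin{proposition}\label{key}
There is $\Lambda=\Lambda(n,a)>0$ with the following property. For every $\xi\in B_{r_0}^-$ there are $\xi_1,\xi_2\in\R^{n+1}$ such that
$$\Gamma(\xi;\zeta)\le\Lambda g(\zeta)+\tfrac18\Gamma(\xi_1;\zeta)+\tfrac18\Gamma(\xi_2;\zeta)$$
for all $\zeta\in B_{r_0}$ with $\Lambda g(\zeta)<g(\xi)$.
\end{proposition}

\begin{proof}
Fix $M=M(n,a)\ge n$ so large that $C_0z^ne^{-M^2z/4}\le1/8$ for all $z\ge1$. Then \eqref{shift}, with $z=1+h/s$, shows that
\begin{equation}\label{line}
p_s(X,Y)\le\tfrac18\,p_{s+h}(X,Y)\qquad\text{if }\ |X-Y|\ge M\Big(\sqrt h+\frac s{\sqrt h}\Big).
\end{equation}
In this proof we write $\xi=(X,t_0-t)$ and $\zeta=(Y,t_0-t-s)$, so that $t>0$. We may assume $s>0$, since otherwise $\Gamma(\xi;\zeta)=0$. Set
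$$T=\max\Big\{t,\frac{|X-X_0|^2}{64M^2}\Big\},\qquad\xi_1=\xi+(0,T),\qquad\xi_2=\xi+(0,t^2/T).$$
By \eqref{line} with $h=T$ and with $h=t^2/T$, the assertion holds unless
\begin{equation}\label{two}
|X-Y|\le M\Big(\sqrt T+\frac s{\sqrt T}\Big)\qquad\text{and}\qquad|X-Y|\le M\Big(\frac t{\sqrt T}+\frac{s\sqrt T}t\Big).
\end{equation}
It is therefore enough to show that \eqref{two} implies $\Gamma(\xi;\zeta)\le Cg(\zeta)$ or $g(\xi)\le Cg(\zeta)$, and to take $\Lambda=C$.

\smallskip
\emph{Case 1: $s\ge T$.} We have $|X-X_0|\le8M\sqrt T$, and the first inequality in \eqref{two} gives $|Y-X_0|\le10Ms/\sqrt T$. Hence
$$|X-X_0|\,|Y-X_0|\le80M^2s,\qquad\text{and so}\qquad|X-Y|^2\ge|Y-X_0|^2-160M^2s.$$
If $x_0=0$, the first of these bounds also gives $s+|xy|\asymp s$. If $x_0\ne0$, then $s+|xy|\asymp x_0^2$ by the choice of $r_0$. Since $s\le t+s\le2s$, \eqref{gauss} and \eqref{g} yield
$$\Gamma(\xi;\zeta)\le Cc_0\,s^{-\frac N2}e^{-\frac{|Y-X_0|^2}{4s}}\le Cg(\zeta).$$

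\emph{Case 2: $s<T$.} Put $\beta=\min\{1,s/t\}$ and $\rho=8M\sqrt T$. Then
\begin{equation}\label{rho}
|X-X_0|^2\le\rho^2\le|X-X_0|^2+64M^2t,\qquad\beta\rho^2\ge64M^2s .
\end{equation}
Using the first inequality in \eqref{two} if $s>t$, and the second if $s\le t$, we get $|X-Y|\le\beta\rho/4+Mt/\sqrt T$. Hence
$$|Y-X_0|^2\le\Big(\rho\Big(1+\frac\beta4\Big)+\frac{Mt}{\sqrt T}\Big)^2\le\rho^2\Big(1+\frac\beta4\Big)^2+21M^2t .$$
Now $t+s\ge(1+\beta)t$, and $(1+\beta/4)^2\le(1+\beta)(1-\beta/5)$ for $0\le\beta\le1$. Together with \eqref{rho}, this gives
$$\frac{|Y-X_0|^2}{t+s}\le\frac{\rho^2}t\Big(1-\frac\beta5\Big)+21M^2\le\frac{|X-X_0|^2}t-12M^2\,\frac st+85M^2 .$$
Since $3M^2\ge N/2$, we conclude from \eqref{g} that
$$\frac{g(\zeta)}{g(\xi)}\ge c\Big(1+\frac st\Big)^{-\frac N2}e^{3M^2s/t}\ge c.\qedhere$$
\end{proof}

\begin{corollary}\label{strong}
If $K\subset B^-_{r_0/2}$ is compact and $\gamma(K)<1/(4\Lambda)$, then
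$$\int_0^\infty\capa(K\cap\{g\ge\theta\})\,d\theta\le\frac12 .$$
\end{corollary}

\begin{proof}
By Corollary \ref{equil} there is $\mu\in\M(B_{r_0})$ with $P_\mu=1$ on $K$ and $\Lambda P_\mu(\xi_0)<1/4$. For $\theta>0$, let $\mu_\theta$ be the restriction of $\mu$ to $\{\Lambda g\ge\theta\}$. If $\xi\in K$ and $g(\xi)\ge\theta$, we may integrate the inequality of Proposition \ref{key} against $\mu-\mu_\theta$. We obtain
$$1-P_{\mu_\theta}(\xi)\le\Lambda P_\mu(\xi_0)+\tfrac18P_\mu(\xi_1)+\tfrac18P_\mu(\xi_2)<\tfrac12 .$$
Corollary \ref{weak}, with $\sigma=2\mu_\theta$, gives $\capa(K\cap\{g\ge\theta\})\le2\mu(\{\Lambda g\ge\theta\})$. The integral of the right-hand side over $\theta>0$ is $2\Lambda\int g\,d\mu=2\Lambda P_\mu(\xi_0)<1/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $A_k=A(\xi_0,\lambda^k)$. The series in \eqref{W} is a constant multiple of $\sum_k\theta_k\capa(\Omega^c\cap A_k)$. Since $\theta_k=(4\pi)^{-(n+a)/2}\lambda^{-kn/2}(\lambda^k+x_0^2)^{-a/2}$, we have
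\begin{equation}\label{ratio}
\lambda^{-1/2}\le\theta_{k+1}/\theta_k\le\lambda^{-n},\qquad k\ge0.
\end{equation}

\emph{Necessity.} Suppose that the series converges. For $\mu\in\M(\Omega^c\cap B_r)$ and $j\ge1$,
$$P_\mu(\xi_0)=\int g\,d\mu\le\theta_j\capa(B_r)+\sum_{k\ge j}\theta_{k+1}\capa(\Omega^c\cap A_k).$$
Take the supremum over $\mu$, let $r\to0$, and then let $j\to\infty$. By \eqref{small} and \eqref{ratio} we get $\gamma_0=0$. By Proposition \ref{crit}, $\xi_0$ is not $\La$-regular.

\smallskip
\emph{Sufficiency.} Suppose that $\xi_0$ is not $\La$-regular. By Proposition \ref{crit} there is $r\le r_0/2$ with $\gamma(\Omega^c\cap B_r)<1/(4\Lambda)$. For every compact $K\subset\Omega^c\cap B_r^-$, \eqref{ratio} and Corollary \ref{strong} give
$$(1-\lambda^{1/2})\sum_{k\ge1}\theta_k\capa(K\cap A_k)\le\sum_{k\ge1}(\theta_k-\theta_{k-1})\capa(K\cap\{g\ge\theta_k\})\le\frac12 .$$
Letting $K$ increase to $\Omega^c\cap B_r^-$, we find that $\sum_k\theta_k\capa(\Omega^c\cap B_r^-\cap A_k)<\infty$. By \eqref{gauss}, $g$ is bounded outside $B_r^-$, so $A_k\subset B_r^-$ for all large $k$. Hence the series in \eqref{W} converges. \qed

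\end{document}
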